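\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\Om}{\Omega}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cE}{\mathcal{E}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[lemma]{Remark}
\numberwithin{equation}{section}

\title[The Lane--Emden equation on thin convex domains]
{Uniqueness of positive solutions of the Lane--Emden equation on thin convex domains in $\R^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove Dancer's uniqueness conjecture for thin convex domains, in every dimension and for every subcritical exponent. More precisely, if a smooth convex body of positive curvature is compressed sufficiently in one direction, then the Dirichlet problem for $-\Delta u=u^p$ has exactly one positive solution, and this solution is nondegenerate. We assume no symmetry of the body and no bound on the energy or the Morse index. We also obtain a two--term expansion of the energy, and apply the results to flat ellipsoids.
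\end{abstract}

\maketitle

\section{Introduction}

In 1988 Dancer~\cite{D} showed that the number of solutions of
\begin{equation}\label{LE}
-\Delta u=u^p,\quad u>0\quad\text{in }\Om,\qquad u=0\quad\text{on }\partial\Om,
\end{equation}
depends on the shape of the bounded domain $\Om\subset\R^n$, and not only on its topology. He conjectured that the solution is unique when $\Om$ is convex and $p>1$ is subcritical. For a ball this follows from the symmetry theorem of Gidas, Ni and Nirenberg~\cite{GNN}. In the plane it was proved for domains with two orthogonal axes of symmetry in~\cite{D,DGP}, and for least energy solutions in~\cite{L}. The planar conjecture was settled very recently by Chen, Luo, Peng, Zhong and Zhou~\cite{CLPZZ} for smooth domains, and by Bartolucci, Cosentino, Dutta and Thizy~\cite{BCDT} in general. Both proofs rest on a Cauchy--Riemann system.

For $n\geq3$ the conjecture is open. Uniqueness is known for $p$ close to $1$, see~\cite{L,DGP}, and on symmetric convex domains for $p$ close to the critical exponent~\cite{Gr}. In both cases the admissible range of $p$ depends on the domain. The only results for convex domains that we have found in the literature and that reach every subcritical exponent concern balls and their small perturbations~\cite{GNN,Z}.

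Here we prove the conjecture, for all $n\geq3$ and all subcritical $p$, for the domains obtained by compressing an arbitrary smooth, positively curved convex body in an arbitrary direction by a sufficiently small factor $\e$. For instance, on the ellipsoid with semiaxes $a_1,\dots,a_{n-1},\e$ there is exactly one solution for small $\e$, and its energy is
\begin{equation}\label{ell}
\e^{\,n-2-\frac4{p-1}}\Big(E_0+2c_1\e^2\sum_{i=1}^{n-1}\frac1{a_i^2}+o(\e^2)\Big),\qquad\e\to+0,
\end{equation}
where $E_0$ and $c_1$ are positive and depend only on $n$ and $p$. We do not settle the conjecture for convex domains that are not thin.

We rescale the domain about its point of maximal width, so that it converges to an infinite layer. For Dirichlet eigenfunctions this localization is due to Friedlander and Solomyak~\cite{FS} and, in any dimension, to Borisov and Freitas~\cite{BF}. The nonlinear problem presents two further difficulties. First, a solution of large energy might have many peaks, or might concentrate along a submanifold. We exclude this by a form of the method of moving planes in which the reflected cap need not lie in the domain. Second, we need uniqueness and nondegeneracy for the limit problem in the layer, which does not reduce to an ordinary differential equation. We know of no published proof of these facts, so we include one. It uses total positivity~\cite{KM,KR}, continuation of solutions of Morse index one as in~\cite{FL}, and monotone orbits issuing from an unstable equilibrium, an idea familiar from order-preserving flows~\cite{M}. The final comparison of two solutions by Pohozaev identities follows~\cite{CH}.

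Section~\ref{stat} contains the notation and the results. The problem in the layer is treated in Section~\ref{layer}, the two theorems are proved in Sections~\ref{pf1} and~\ref{pf2}, and the last section deals with the ellipsoid.

\section{Statement of results}\label{stat}

Throughout, $n\geq3$, $m=n-1$ and $1<p<\frac{n+2}{n-2}$. Let $\Om\subset\R^n$ be a bounded convex domain whose boundary is smooth and has positive Gauss curvature. We write
\[
\Om=\{(y,z): y\in\omega,\ -h_-(y)<z<h_+(y)\},\qquad\omega\subset\R^m,
\]
and set $\Om_\e:=\{(y,\e z):(y,z)\in\Om\}$. The Hessians of $h_\pm$ are negative definite, so the width $H:=h_++h_-$ has a single maximum point $\bar y\in\omega$.

\begin{theorem}\label{th1}
There is $\e_0=\e_0(\Om,p)>0$ such that for $0<\e<\e_0$ problem~\eqref{LE} in $\Om_\e$ has exactly one solution $u_\e$. The Dirichlet operator $-\Delta-pu_\e^{p-1}$ has trivial kernel and exactly one negative eigenvalue.
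\end{theorem}

The shape of $u_\e$ is described by the case $\lambda=0$ of the following problem in the layer $\Pi:=\{(x,z):x\in\R^m,\ |z|<1\}$:
\begin{equation}\label{lay}
\begin{gathered}
-\Delta U+\lambda U=U^p,\quad U>0\quad\text{in }\Pi,\qquad U=0\quad\text{on }\partial\Pi,\\
U\to0\quad\text{uniformly as }|x|\to\infty.
\end{gathered}
\end{equation}

\begin{prop}\label{prop}
For $\lambda=0$, problem~\eqref{lay} has exactly one solution $U_0$ which is radial in $x$, and every solution is a translate of it. The kernel of $-\Delta-pU_0^{p-1}$ in $H^1_0(\Pi)$ is spanned by $\partial_{x_1}U_0,\dots,\partial_{x_m}U_0$.
\end{prop}

Let $\cE(u):=\int\big(\frac12|\nabla u|^2-\frac1{p+1}u^{p+1}\big)$ denote the energy. Put $\Phi(x):=(\partial_zU_0(x,1))^2$ and
\[
E_0:=\cE(U_0),\qquad c_0:=\frac12\int_{\R^m}\Phi\,dx,\qquad c_1:=\frac1{4m}\int_{\R^m}|x|^2\Phi\,dx .
\]

\begin{theorem}\label{th2}
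Let $\ell:=H(\bar y)/2$. As $\e\to+0$,
\[
\cE(u_\e)=(\e\ell)^{n-2-\frac4{p-1}}\Big(E_0+\e^2\big(c_0|\nabla h_+(\bar y)|^2-c_1\ell\,\Delta H(\bar y)\big)+o(\e^2)\Big).
\]
\end{theorem}

\begin{rmk}
Theorem~\ref{th1} implies that the extremal function for the embedding $H^1_0(\Om_\e)\subset L^{p+1}(\Om_\e)$ is unique up to a factor. The proof gives no explicit value of $\e_0$.
\end{rmk}

Besides standard elliptic and parabolic theory and the method of moving planes~\cite{GNN,BN}, we use the following known results.

\smallskip
(A) The equation $-\Delta u=u^p$ has no bounded positive solution in $\R^n$, and none in a half-space with zero boundary values~\cite{GS1,GS2}.

(B) The equation $-\Delta Q+Q=Q^p$ in $\R^n$ has, up to translation, exactly one positive solution tending to zero at infinity, and this solution is radial. The bounded solutions of the linearized equation are the linear combinations of the first derivatives of $Q$, see~\cite{K,NT}.

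(C) Let $f>0$ be a probability density on a product of intervals with $f(P\vee P')f(P\wedge P')\geq f(P)f(P')$, where $\vee$ and $\wedge$ are the coordinatewise maximum and minimum. Then the marginals of $f$ satisfy the same inequality. Any two nondecreasing functions have nonnegative covariance (the FKG inequality). The conditional law of some of the variables is stochastically nondecreasing in the remaining ones. See~\cite{KR}.
\smallskip

We also fix $\theta>0$ by $p\theta^{p-1}=1/2$, and record two elementary facts. For a unit vector $e\in\R^m$, the functions
\begin{equation}\label{bar}
\cos z\qquad\text{and}\qquad\exp(-x\cdot e/2)\cos z
\end{equation}
are positive strict supersolutions of $-\Delta-\frac12$ for $|z|\leq5/4$. Next, if $D$ is convex, $v=0$ on $\partial D$ and $|\Delta v|\leq M|v|$ in $D$, then
\begin{equation}\label{grad}
|\nabla v(P)|\leq C(n,M)\sup_{D\cap B_1(P)}|v|,\qquad P\in D.
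\end{equation}
This follows from a barrier in a supporting half-space and the interior gradient estimate.

\section{Proof of Proposition~\ref{prop}}\label{layer}

We call a function on $\Pi$ \emph{symmetric} if it depends only on $r=|x|$ and $|z|$. We then regard it as a function of $(r,z)\in[0,\infty)\times[0,1)$, and call it \emph{increasing} (\emph{decreasing}) if it is nondecreasing (nonincreasing) in both variables. A symmetric function $V$ is \emph{supermodular} if
\[
V(r,z)+V(r',z')\geq V(r,z')+V(r',z)\qquad\text{for }r\leq r',\ z\leq z'.
\]
A positive function is TP$_2$ if its logarithm is supermodular. By $X$ we denote the space of symmetric functions in $L^2(\Pi)\cap C_0(\Pi)$.

Let $\lambda\geq0$. By~\eqref{bar} and~\eqref{grad}, solutions of~\eqref{lay} decay exponentially together with their gradients, and the maximum principle holds for the linearized equation in the region where $U\leq\theta$. Hence the method of moving planes applies. After a translation, $U$ is symmetric, with $U_r<0$ for $r>0$ and $U_z<0$ for $z>0$.

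Let $\cS_\lambda$ be the set of symmetric solutions. It is not empty: since $m\geq2$, the symmetric functions in $H^1_0(\Pi)$ embed compactly in $L^{p+1}(\Pi)$, and one can minimize the Sobolev quotient. For $U\in\cS_\lambda$ put $L:=-\Delta+\lambda-pU^{p-1}$. An operator with a positive solution is nonnegative. Using the solutions $-\partial_eU$, $-U_z$ and $U$, we get
\begin{equation}\label{pos}
\begin{gathered}
L\geq0\quad\text{on }H^1_0(\Pi\cap\{x\cdot e>0\})\text{ and on }H^1_0(\Pi\cap\{z>0\}),\\
-\Delta+\lambda-U^{p-1}\geq0\quad\text{on }H^1_0(\Pi).
\end{gathered}
\end{equation}
The essential spectrum of $L$ starts at $\lambda+\pi^2/4$, and $LU=-(p-1)U^p$. Thus $L$ has a lowest eigenvalue $\mu_1<0$, with a symmetric eigenfunction $\phi_1>0$. We denote by $\mu_2=\mu_2(U)$ the bottom of the spectrum of $L$ on the symmetric functions orthogonal to $\phi_1$.

\begin{lemma}\label{liou}
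Let $G$ be a layer and $\lambda\geq0$, or let $G$ be a half-space or $\R^n$ and $\lambda>0$. Let $v\geq0$ be a bounded solution of $-\Delta v+\lambda v=v^p$ in $G$ which vanishes on $\partial G$. If $-\Delta+\lambda-pv^{p-1}\geq0$ on $H^1_0(G)$, then $v=0$.
\end{lemma}

\begin{proof}
Let $\zeta(P)=\exp(-\delta|P|)$ and $I=\int(|\nabla(v\zeta)|^2+\lambda v^2\zeta^2)$. The equation gives $I=\int v^{p+1}\zeta^2+\delta^2\int v^2\zeta^2$, and the hypothesis gives $I\geq p\int v^{p+1}\zeta^2$. Hence $(1-1/p)I\leq\delta^2\int v^2\zeta^2$. On the other hand $I\geq c\int v^2\zeta^2$ with $c>0$ independent of $\delta$. It remains to take $\delta$ small.
\end{proof}

\begin{lemma}\label{comp}
For each $\Lambda>0$ the set $\{(\lambda,U):0\leq\lambda\leq\Lambda,\ U\in\cS_\lambda\}$ is compact in $\R\times X$. For large $\lambda$ the set $\cS_\lambda$ has only one element.
\end{lemma}

\begin{proof}
We have $\max U=U(0)\geq\theta$ by~\eqref{bar}. A blow-up at the origin and (A) give $U(0)\leq C(\Lambda)$. The solutions tend to zero at infinity uniformly in $U$. Indeed, otherwise a sequence of translates would converge to a nonzero solution which, by~\eqref{pos}, contradicts Lemma~\ref{liou}. Now~\eqref{bar} gives a uniform exponential bound, and compactness follows.

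As $\lambda\to\infty$, consider the functions $\lambda^{-1/(p-1)}U(\cdot/\sqrt\lambda)$, whose value at the origin is at least $1$. By the same two arguments they are uniformly bounded and tend to zero uniformly as $|x|+|z|\to\infty$. So they converge uniformly to the radial solution $Q$ in (B). Suppose there were two solutions for each $\lambda$ in a sequence tending to infinity. Normalize their rescaled difference in $L^\infty$. By the maximum principle its modulus attains the value $1$ in a fixed ball. A subsequence therefore converges to a nonzero bounded even solution of the equation linearized at $Q$. This contradicts (B).
\end{proof}

\begin{lemma}\label{tp}
Every $U\in\cS_\lambda$ is TP$_2$. If a function $u$ is decreasing and TP$_2$, then $u^{p-1}$ is supermodular.
\end{lemma}

\begin{proof}
Let $u$ be positive and decreasing, and let $g(s)=s^{p-1}$. On the set
\[
O:=\{(x,z,x',z')\in\Pi\times\Pi:\ |x|<|x'|,\ |z|<z'\}
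\]
put $u_1=u(x,z)$, $u_2=u(x,z')$, $u_3=u(x',z)$, $u_4=u(x',z')$ and $u_*=u_2u_3/u_1$. Then $u_*\leq u_2$, and
\begin{equation}\label{J}
\begin{aligned}
J&:=g(u_1)+g(u_*)-g(u_2)-g(u_3)\\
&\phantom{:}=\frac{(g(u_1)-g(u_2))(g(u_1)-g(u_3))}{g(u_1)}\geq0.
\end{aligned}
\end{equation}
The TP$_2$ property means that $u_4\geq u_*$. This proves the second statement.

For later use we let $u$ depend on time and solve $u_t=\Delta u-\lambda u+u^p$ with zero boundary values. The function $N:=(u_2u_3-u_1u_4)_+$ vanishes on $\partial O$. Where $N>0$ we have $u_4<u_*$ and, with $\Delta$ acting in all $2n$ variables,
\[
(\partial_t-\Delta+2\lambda)N=(g(u_2)+g(u_3))N+u_1u_4\big(g(u_*)-g(u_4)-J\big).
\]
For $u_4\leq s\leq u_*$ we have $u_4g'(s)\leq sg'(s)\leq(p-1)g(u_2)$. Since $N=u_1(u_*-u_4)$, we obtain
\begin{equation}\label{N}
(\partial_t-\Delta+2\lambda)N\leq\big(pu_2^{p-1}+u_3^{p-1}\big)N-u_1u_4J\quad\text{on }\{N>0\}.
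\end{equation}

Now let $u=U$. Extend $N$ by zero outside $O$, multiply~\eqref{N} by $N$ and integrate. Apply the first line of~\eqref{pos} in the variables $(x,z')$, recalling that $z'>0$ on $O$. Apply the second line in the variables $(x',z)$. The result is $\int u_1u_4JN\leq0$. As $U$ is strictly decreasing, $J>0$ in $O$. Hence $N=0$.
\end{proof}

\begin{lemma}\label{order}
Let $V(t)$ be a bounded supermodular function depending continuously on $t$ in $L^\infty$, and let $Y$ be bounded and symmetric. Let $\psi$ and $\phi$ be symmetric $L^2$ solutions of
\[
\psi_t=\Delta\psi+V\psi,\qquad\phi_t=\Delta\phi+(V+Y)\phi
\]
with zero boundary values. Assume either that $Y=0$, or that $Y$ is increasing and $\phi\geq0$. If $\psi$ is TP$_2$ and $\phi/\psi$ is increasing at the initial time, then the same holds at all later times.
\end{lemma}

\begin{proof}
Both properties pass to $L^2$ limits. By the Trotter product formula it suffices to consider the potential and the heat flow separately. Multiplying $\psi$ by $\exp(sV)$ and $\phi$ by $\exp(s(V+Y))$, with $s>0$, clearly preserves both properties.

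On symmetric functions the heat kernel of $\Pi$ is a product $k(r,r')\tilde k(z,z')$. The factors are the transition densities of a Bessel process and of Brownian motion reflected at $0$ and killed at $1$. Transition densities of one-dimensional diffusions are TP$_2$, see~\cite{KM}. Therefore $k(r,r')\tilde k(z,z')\psi(r',z')$ satisfies the inequality in (C) in its four variables. The new $\psi$ is its marginal in $(r,z)$. The new $\phi/\psi$ is the conditional expectation of the old one given $(r,z)$. So (C) gives the result.
\end{proof}

\begin{lemma}\label{second}
Let $U\in\cS_\lambda$. If $\mu_2\leq0$, then $\mu_2$ has an eigenfunction $\phi_2$ such that $\phi_2/\phi_1$ is increasing and $\phi_2(0)<0$. Moreover, $\mu_2\neq0$.
\end{lemma}

\begin{proof}
By Lemma~\ref{tp}, Lemma~\ref{order} applies with $V=pU^{p-1}-\lambda$. Take $\psi(t)=e^{-tL}U$, $\phi(t)=U$ and $Y=-(p-1)U^{p-1}$, and let $t\to\infty$. We find that $\phi_1$ is TP$_2$ and that $R:=U/\phi_1$ is increasing.

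Let $\mu_2\leq0$, so that $\mu_2$ is an eigenvalue. The functions $G\phi_1$, with $G$ bounded and increasing, span a dense subspace of the symmetric functions in $L^2$. Hence one of them has a nonzero projection $\phi_2$ on the eigenspace of $\mu_2$. Subtracting a constant from $G$, we make $G\phi_1$ orthogonal to $\phi_1$. Then $e^{\mu_2t}e^{-tL}(G\phi_1)\to\phi_2$, and $F:=\phi_2/\phi_1$ is increasing by Lemma~\ref{order}. Since $\int F\phi_1^2=0$ and $F\neq0$, we have $F(0)<0$.

The FKG inequality for the density $\phi_1^2$ gives
\begin{equation}\label{s1}
\int_\Pi U\phi_2=\int_\Pi RF\phi_1^2\geq0.
\end{equation}
We claim that also
\begin{equation}\label{s2}
\int_{\R^m}\partial_zU(x,1)\,\partial_z\phi_2(x,1)\,dx>0.
\end{equation}
For $0\leq z<1$ let $A(z)$ and $A_1(z)$ be the averages of $F(\cdot,z)$ over $\R^m$ with the weights $(U\phi_1)(\cdot,z)$ and $\phi_1^2(\cdot,z)$, respectively. The integral in~\eqref{s2} is a positive multiple of $A(1-0)$. Since $U\phi_1$ is TP$_2$, the first weight, normalized, increases stochastically with $z$. So $A$ is nondecreasing. Chebyshev's inequality in the variable $r$ gives $A\geq A_1$.

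Suppose that $A(1-0)\leq0$. Then $A_1\leq A\leq0$, and $\int F\phi_1^2=0$ forces $A_1=A=0$. As $A$ is constant, $F$ does not depend on $z$, and so it is a nonconstant monotone function of $r$. Equality in Chebyshev's inequality now shows that $R$ does not depend on $r$. The equations for $U$ and $\phi_1$ then give, at $z=0$,
\[
R''(0)=\big((p-1)U^{p-1}(r,0)+\mu_1\big)R(0)\qquad\text{for all }r.
\]
This is impossible, and~\eqref{s2} is proved.

Finally, $Z:=rU_r+zU_z+\frac2{p-1}U$ satisfies $LZ=-2\lambda U$, and $Z=U_z$ for $z=1$. If $\mu_2=0$, Green's formula for $Z$ and $\phi_2$ gives
\[
\lambda\int_\Pi U\phi_2+\int_{\R^m}\partial_zU(x,1)\,\partial_z\phi_2(x,1)\,dx=0.
\]
This contradicts~\eqref{s1} and~\eqref{s2}.
\end{proof}

The next lemma deals with solutions of higher Morse index.

\begin{lemma}\label{flow}
If $U\in\cS_0$ and $\mu_2(U)<0$, then there are $U_\pm\in\cS_0$ with $U_-(0)<U(0)<U_+(0)$.
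\end{lemma}

\begin{proof}
We use the flow $u_t=\Delta u+u_+^p$ with zero boundary values. Write $\nu_j=-\mu_j$, so that $\nu_1>\nu_2>0$, and take $\phi_2$ from Lemma~\ref{second}.

\emph{Step 1: a family of orbits issuing from $U$.}
Let $\alpha=\min(1,p-1)$, and fix $\nu$ with $\nu_2<\nu<\min(\nu_1,(1+\alpha)\nu_2)$. Let $P_1$ be the orthogonal projection on $\phi_1$. By the spectral theorem and smoothing, $\|e^{-tL}(1-P_1)\|_{X\to X}\leq Ce^{\nu_2t}$ for $t\geq0$. On the unit ball of $X$, the remainder $\mathcal N(v):=(U+v)_+^p-U^p-pU^{p-1}v$ satisfies
\[
\|\mathcal N(v)-\mathcal N(v')\|_X\leq C(\|v\|_X+\|v'\|_X)^\alpha\|v-v'\|_X.
\]
For small $\sigma,\beta\in\R$ and $t\leq0$ put $v(t)=\beta e^{\nu_2t}\phi_2+h(t)$, where
\begin{align*}
h(t)=\sigma e^{\nu_1t}\phi_1&-\int_t^0e^{\nu_1(t-s)}P_1\mathcal N(v(s))\,ds\\
&+\int_{-\infty}^te^{-(t-s)L}(1-P_1)\mathcal N(v(s))\,ds.
\end{align*}
The right-hand side is a contraction on a small ball for the norm $\sup_{t\leq0}e^{-\nu t}\|h(t)\|_X$. We obtain symmetric solutions $u=U+v$ of the flow which depend continuously on $(\sigma,\beta)$, and we continue them to their maximal existence intervals. By $L^2$ parabolic regularity, there is a sequence $t\to-\infty$ along which
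\begin{equation}\label{back}
u\to U\ \text{ in }H^1,\qquad e^{-\nu_2t}u_t\to\beta\nu_2\phi_2\ \text{ in }L^2.
\end{equation}
The function $\kappa(t):=\|u_+^{p-1}(t)-U^{p-1}\|_\infty$ is integrable at $-\infty$. For $\beta=0$ the contraction also works with $\nu_1$ in place of $\nu$. It shows that $e^{-\nu_1t}v(t)\to\sigma'\phi_1$ as $t\to-\infty$, where $\sigma'=\sigma+o(\sigma)$.

\emph{Step 2: $u(t)$ is positive, decreasing and TP$_2$.}
Let $f$ be, in turn, the negative part of $u$; the function $(\partial_{x_1}u)_+$ on $\{x_1>0\}$; the function $(u_z)_+$ on $\{z>0\}$; and the function $N$ from the proof of Lemma~\ref{tp}. Each vanishes on the boundary of its domain. For $(u_z)_+$ this uses $u\geq0$. Testing the corresponding equation, or~\eqref{N}, with $f$ and using~\eqref{pos}, we get
\[
\frac d{dt}\|f\|_2^2\leq C\kappa(t)\|f\|_2^2.
\]
In each case $\liminf_{t\to-\infty}\|f\|_2=0$. So $f=0$ by Gronwall's lemma.

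If $\beta=0$ and $\sigma\neq0$, take for $f$ the negative part of $\sigma(u(t+s)-u(t))$, where $s>0$. Since $L\geq-\nu_1$, the same argument applies to $e^{-\nu_1t}f$. Hence $\sigma u_t\geq0$ in this case.

\emph{Step 3: $\beta u_t/\psi$ is increasing for some $\psi>0$.}
Let $S(t,s)$ be the propagator of $\partial_t-\Delta-pu^{p-1}$ on symmetric functions. Write $f\wedge f'=f\otimes f'-f'\otimes f$. On antisymmetric tensors $L\otimes1+1\otimes L\geq-\nu_1-\nu_2$. So for $s\leq t\leq t_0$, with $t_0$ in the existence interval, the energy inequality gives the $L^2$ bounds
\[
\|S(t,s)\|\leq Ce^{\nu_1(t-s)},\qquad\|S(t,s)\wedge S(t,s)\|\leq Ce^{(\nu_1+\nu_2)(t-s)}.
\]
Put $\psi_j^s(t)=e^{\nu_js}S(t,s)\phi_j$. Duhamel's formula yields
\[
\|e^{-\nu_1t}\psi_1^s(t)-\phi_1\|_2\leq C\int_{-\infty}^t\kappa.
\]
Together with the first bound, this shows that $\psi_1^s$ converges as $s\to-\infty$. The limit $\psi$ is a positive solution of the linearized flow, and $e^{-\nu_1t}\psi(t)\to\phi_1$ as $t\to-\infty$. The function $u_t$ also solves the linearized flow. By~\eqref{back} and the second bound,
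\[
\psi(t)\wedge u_t(t)=\beta\nu_2\lim\psi_1^s(t)\wedge\psi_2^s(t)
\]
along a sequence $s\to-\infty$. By Step~2 and Lemmas~\ref{tp} and~\ref{order}, $\psi_2^s/\psi_1^s$ is increasing. This is a sign condition on $\psi_1^s\wedge\psi_2^s$ at ordered pairs of points, so it passes to the limit.

\emph{Step 4: convergence.}
Suppose that $\cE(u(t))\geq0$ throughout the existence interval, and that $u(0,t)=\|u(t)\|_\infty$ is eventually monotone. We claim that $u$ is global, and that either $\|u(t)\|_\infty\to0$ or $u(t_k)\to U'\in\cS_0$ locally uniformly for some $t_k\to\infty$.

Indeed, $\iint u_t^2\leq\cE(U)$. Suppose that $M_k=u(0,t_k)\to\infty$, and rescale parabolically about $(0,t_k)$, as in~\cite{Gi}. The rescaled solutions are bounded by $1$ for negative times. Their dissipation is $O(M_k^{(p-1)(n-2)/2-2})$, which tends to zero. The limit is a positive stationary solution in $\R^n$, contrary to (A). Thus $u$ is bounded and global. Choose $t_k\to\infty$ with $\|u_t(t_k)\|_2\to0$. The identity
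\[
\frac{p-1}2\int|\nabla u|^2=(p+1)\cE(u)+\int uu_t
\]
and the Poincar\'e inequality bound $u(t_k)$ in $H^1_0(\Pi)$. A subsequence converges locally uniformly to a bounded stationary solution in $H^1_0(\Pi)$, which proves the claim.

\emph{Step 5: choice of the orbit.}
For $U'\in\cS_0$, integration by parts gives
\begin{equation}\label{test}
\int U'u_t=\int U'u\,\big(u^{p-1}-(U')^{p-1}\big).
\end{equation}
The same identity for stationary $u$ shows that two ordered elements of $\cS_0$ coincide. Fix a small $\sigma_0>0$. By Step~2, the orbit with parameters $(-\sigma_0,0)$ decreases in time, and hence tends to zero uniformly. The orbit with parameters $(\sigma_0,0)$ increases, so by Step~4 its energy becomes negative. Both properties are open in $(\sigma,\beta)$. For the first one this follows by comparison with the supersolution $\theta e^{-t/2}\cos z$.

Fix a small $\beta\neq0$. Orbits that tend to zero uniformly have nonnegative energy at all times, by the Poincar\'e inequality and the monotonicity of the energy. So there is a smallest $\sigma\in(-\sigma_0,\sigma_0]$ whose orbit $u$ does not tend to zero. By continuous dependence, $\cE(u(t))\geq0$ throughout its existence interval.

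We claim that $\beta u_t(0,t)\leq0$ for all $t$. If this fails at $t_0$, then Step~3 gives $\beta u_t>0$ in all of $\Pi$ at time $t_0$, and hence at all later times. Step~4 provides $U'\in\cS_0$ with $\beta(U'-u(t_0))\geq0$. This contradicts~\eqref{test} at time $t_0$.

Thus $u(0,t)$ is monotone. It is not constant, because
\[
u(0,t)=U(0)+\beta e^{\nu_2t}\phi_2(0)+O(e^{\nu t}),\qquad t\to-\infty.
\]
Step~4 now gives $U'\in\cS_0$ with $\beta(U'(0)-U(0))<0$. Both signs of $\beta$ are allowed, and the lemma follows.
\end{proof}

We can now prove the proposition. Let $\cS_\lambda^+$ be the set of $U\in\cS_\lambda$ with $\mu_2(U)\geq0$. By Lemma~\ref{second} this closed condition is equivalent to the open condition $\mu_2(U)>0$. At such a solution the implicit function theorem applies to the equation $U=(-\Delta+\lambda)^{-1}U_+^p$ in $X$. By Lemma~\ref{comp}, the number of elements of $\cS^+_\lambda$ is finite and independent of $\lambda\geq0$, and it is at most one.

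The function $U\mapsto U(0)$ attains its maximum and its minimum on the compact set $\cS_0$. By Lemma~\ref{flow}, both extremal solutions belong to $\cS_0^+$, so they coincide. Hence $U(0)$ is constant on $\cS_0$. Using Lemma~\ref{flow} again, we get $\cS_0=\cS_0^+=\{U_0\}$.

It remains to find the kernel. Let $L\phi=0$, where $\phi\in H_0^1(\Pi)$ is orthogonal to all $\partial_{x_i}U_0$. On $\Pi\cap\{x\cdot e>0\}$ the function $-\partial_eU_0$ is a positive Dirichlet eigenfunction, so it spans the kernel there. The part of $\phi$ which is odd in $x\cdot e$ is therefore a multiple of $\partial_eU_0$, and it vanishes by orthogonality. Thus $\phi$ is radial in $x$.

Suppose that the part $\tilde\phi$ of $\phi$ which is odd in $z$ is nonzero. By~\eqref{pos} it has one sign for $z>0$. Green's formula with $\partial_zU_0$ on $\Pi\cap\{z>0\}$ gives $\int_{z=1}\partial_zU_0\,\partial_z\tilde\phi=0$, contrary to Hopf's lemma. So $\phi$ is symmetric, and $\mu_1<0<\mu_2$ gives $\phi=0$. \qed

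\section{Proof of Theorem~\ref{th1}}\label{pf1}

After a translation and a dilation we may assume that $\bar y=0$ and $h_\pm(0)=1$. Put
\[
\tau:=\nabla h_+(0)=-\nabla h_-(0),\qquad B_\pm:=-D^2h_\pm(0),\qquad B:=B_++B_-.
\]
The domain $\e^{-1}\Om_\e$ lies between its tangent planes $z=\pm1+\e\tau\cdot x$. We rotate it, in the plane spanned by $\tau$ and the $z$-axis, until these planes are horizontal, and call the result $D_\e$. It suffices to study~\eqref{LE} in $D_\e$.

We have $D_\e=\{(x,z):(\e x,z)\in A_\e\Om\}$. The linear map $A_\e$ fixes the horizontal directions orthogonal to $\tau$. On the component $y_\parallel$ along $\tau$ and on $z$ it acts by
\[
(y_\parallel,z)\mapsto(1+\e^2|\tau|^2)^{-1/2}\big(y_\parallel+\e^2|\tau|z,\ z-|\tau|y_\parallel\big).
\]
Hence the faces of $D_\e$ are $z=\pm g_\pm(x)$, where $g_\pm(x)=G_\pm(\e x,\e^2)$, the functions $G_\pm$ are smooth near $\omega\times\{0\}$, and
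\begin{equation}\label{G}
G_\pm(y,0)=h_\pm(y)\mp\tau\cdot y,\qquad\max_yG_\pm(y,\e^2)=(1+\e^2|\tau|^2)^{-1/2}.
\end{equation}
The concave functions $G_\pm(\cdot,0)$ have a nondegenerate maximum at $0$. Consequently, as long as $\e x$ stays in a compact subset of $\omega$,
\begin{equation}\label{g}
\begin{gathered}
|\nabla g_\pm(x)|\leq C\e^2(1+|x|),\qquad|D^2g_\pm(x)|\leq C\e^2,\\
x\cdot\nabla g_\pm(x)\leq-c\e^2|x|^2\quad\text{for }|x|\geq1.
\end{gathered}
\end{equation}
Moreover $g_\pm\to1$ and $\e^{-2}\nabla g_\pm(x)\to-B_\pm x$ locally uniformly.

From now on $\e$ is small, $u$ is an arbitrary solution in $D_\e$, and constants do not depend on $\e$ or $u$. The set $S:=\{u\geq\theta\}$ is not empty, by~\eqref{bar}. Let
\[
\rho:=\max\{|x|:(x,z)\in S\}.
\]

\begin{lemma}\label{apriori}
We have
\begin{equation}\label{dec}
u+|\nabla u|\leq C\min\big(1,e^{-(|x|-\rho)/2}\big).
\end{equation}
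Moreover $\operatorname{dist}(S,\partial D_\e)\geq c$, and $\e x$ lies in a fixed compact subset of $\omega$ for $(x,z)\in S$.
\end{lemma}

\begin{proof}
The bodies $A_\e\Om$ are uniformly smooth and uniformly convex. So there is $\delta>0$ such that every cap of depth at most $\delta$, cut off by a vertical hyperplane, is reflected by that hyperplane into the body. Such reflections commute with the scaling of $x$. By~\cite{GNN}, $u$ has no critical point in the corresponding caps of $D_\e$. Thus at a maximum point of $u$ the point $\e x$ lies in a fixed compact subset of $\omega$, where~\eqref{g} holds. The usual blow-up argument and (A) give $u\leq C$.

Comparison with~\eqref{bar} in the half-spaces $\{x\cdot e>\rho\}$, followed by~\eqref{grad}, gives~\eqref{dec}. The gradient bound keeps $S$ away from $\partial D_\e$. The last statement follows because $H$ vanishes on $\partial\omega$.
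\end{proof}

The main step is to show that every solution is localized at the point of maximal width.

\begin{lemma}\label{loc}
We have $\rho\leq C$.
\end{lemma}

\begin{proof}
Suppose that $\rho\to\infty$ along a sequence of solutions with $\e\to0$. By Lemma~\ref{apriori}, $\e\rho\leq C$. Rotate the $x$ variables so that $(x^*,z^*)\in S$ with $x^*=(\rho,0,\dots,0)$. By~\eqref{g} there is a fixed $\gamma>0$ such that
\begin{equation}\label{slope}
\partial_{x_1}g_\pm(x)\leq-c\e^2\rho\qquad\text{for }|x-x^*|\leq2\gamma\rho.
\end{equation}
Fix $T\geq1$. Constants may now depend on $T$, and all statements hold far enough along the sequence. For $|s-\rho|\leq T$, let $P^s=(x^s,z)$ be the reflection of $P=(x,z)$ in the plane $x_1=s$, and put
\[
\Sigma_s:=\{P\in D_\e:\ x_1>s,\ P^s\in D_\e\},\qquad w_s(P):=u(P^s)-u(P).
\]
Then $-\Delta w_s=V_sw_s$ in $\Sigma_s$, where $0\leq V_s\leq p\max(u(P),u(P^s))^{p-1}$. By~\eqref{slope}, every $P\in D_\e$ with $x_1>s$ and $|x-x^*|\leq\gamma\rho$ belongs to $\Sigma_s$. This includes all points of $S\cap\{x_1>s\}$, since $|x-x^*|^2\leq2T\rho$ there. We call $s$ \emph{admissible} if $w_s\geq0$ on $S\cap\{x_1>s\}$.

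\emph{Step 1: the error.}
We claim that for admissible $s$
\begin{equation}\label{err}
w_s\geq-C\eta\quad\text{in }\Sigma_s,\qquad\eta:=\e^2e^{-c\rho}.
\end{equation}
At a point $P\in\partial\Sigma_s$ we have $w_s\geq0$, unless $P\in D_\e$ and $P^s\in\partial D_\e$. In that case $w_s(P)=-u(P)$ and $|x-x^*|\geq\gamma\rho$. Since $|x|^2\geq\rho^2+|x-x^*|^2-2T\rho$, it follows that $|x|-\rho\geq c|x|$.

Suppose first that $\e|x|$ is smaller than a suitable fixed constant. As $|x^s|\leq|x|$, estimate~\eqref{g} gives $|g_\pm(x)-g_\pm(x^s)|\leq C\e^2|x|^2$. So the vertical distance from $P$ to $\partial D_\e$ is at most $C\e^2|x|^2$, and the gradient bound in~\eqref{dec} yields
\[
u(P)\leq C\e^2|x|^2e^{-c|x|}.
\]
For the remaining $x$ this inequality follows directly from~\eqref{dec}. Hence $w_s\geq-C\eta$ on $\partial\Sigma_s$.

The set $\{w_s<0\}$ does not meet $S$, because $s$ is admissible. On this set $V_s\leq1/2$, and comparison with a multiple of $\eta\cos z$ proves~\eqref{err}.

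\emph{Step 2: the gain.}
Let $s$ be admissible and let $P_0=(x_0,z_0)\in S\cap\{x_1\geq s\}$. Consider
\[
K:=D_\e\cap\{|x-x_0|<3,\ x_1>s\}\subset\Sigma_s.
\]
The function $u$ is superharmonic, and $u\geq\theta/2$ on a ball of fixed radius about $P_0$. Hopf's lemma therefore gives $u\geq c\operatorname{dist}(\cdot,\partial D_\e)$ on the reflection of $K$. By~\eqref{slope}, on the upper face of $K$ we have
\[
w_s(P)=u(P^s)\geq c\e^2\rho\,(x_1-s).
\]
Also $w_s=0$ for $x_1=s$. By~\eqref{err}, $w_s\geq-C\eta$ and $-\Delta w_s\geq-C\eta$ in $K$.

Let $b_1$ be the bounded harmonic function in $K$ which equals $x_1-s$ on the upper face and $0$ on the rest of $\partial K$. Let $b_2$ be the bounded solution of $-\Delta b_2=1$ which equals $0$ for $x_1=s$ and $1$ on the rest of $\partial K$. The maximum principle gives $w_s\geq c\e^2\rho\,b_1-C\eta\,b_2$.

The faces of $K$ are almost flat, and $P_0$ is at distance at least $c$ from them. In the part of $K$ within a small fixed distance of $P_0$, Harnack's inequality and Hopf's lemma give $b_1\geq c(x_1-s)$. In the same region, the gradient estimate at the flat boundary $x_1=s$ gives $b_2\leq C(x_1-s)$. Since $\eta=o(\e^2\rho)$, we conclude that
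\begin{equation}\label{gain}
q(P,s):=\frac{w_s(P)}{x_1-s}\geq c\e^2\rho>0\qquad\text{on }S\cap\{x_1\geq s\}.
\end{equation}
Here $q$ is extended by continuity to $x_1=s$, where it equals $-2\partial_{x_1}u$.

\emph{Step 3: moving the plane.}
Every $s\in[\rho,\rho+T]$ is admissible, and admissibility is a closed condition. It is also open, by~\eqref{gain}, the continuity of $q$ in $(P,s)$ and the compactness of $S$. Hence every $s\in[\rho-T,\rho+T]$ is admissible and satisfies~\eqref{err}.

Along a subsequence, $u(x^*+x,z)$ converges to a bounded solution $v$ of $-\Delta v=v^p$ in a layer, with zero boundary values. It is nonzero because $u(x^*,z^*)\geq\theta$. As $T$ is arbitrary,~\eqref{err} gives $\partial_{x_1}v\leq0$ everywhere. By~\eqref{dec}, $v\to0$ as $x_1\to+\infty$. So $-\partial_{x_1}v$ is a positive solution of the linearized equation, and $-\Delta-pv^{p-1}\geq0$. This contradicts Lemma~\ref{liou}.
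\end{proof}

We now know that $u+|\nabla u|\leq Ce^{-|x|/2}$. By Proposition~\ref{prop}, any sequence of solutions with $\e\to0$ has a subsequence converging to $U_0(x-a,z)$ for some $a\in\R^m$. After flattening the faces, the convergence is locally in $C^1$ up to the boundary.

Let $\nu$ be the outer unit normal of $D_\e$ and let $\nu'\in\R^m$ be its horizontal part. Multiplying the equation by $\nabla_xu$ and integrating, we get
\begin{equation}\label{poh}
\int_{\partial D_\e}(\partial_\nu u)^2\,\nu'\,dS=0.
\end{equation}
On the faces, $\nu'\,dS=-\nabla g_\pm\,dx$. For a small fixed $\delta>0$, the part of the boundary with $\e|x|\geq\delta$ contributes an exponentially small amount. Divide~\eqref{poh} by $\e^2$, and use~\eqref{g} and dominated convergence on the remaining part. This gives
\[
\int_{\R^m}\Phi(x-a)\,Bx\,dx=0.
\]
Since $\Phi$ is positive and radial and $B$ is invertible, $a=0$. Thus all solutions converge to $U_0$ as $\e\to0$.

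Suppose that along a sequence $\e\to0$ there are either two different solutions $u$ and $\tilde u$, or a degenerate solution $u$. In the first case put $\xi=(u-\tilde u)/\|u-\tilde u\|_\infty$. In the second case put $\tilde u=u$, and let $\xi$ be an element of the kernel with $\|\xi\|_\infty=1$. In both cases
\begin{equation}\label{poh2}
\int_{\partial D_\e}(\partial_\nu u+\partial_\nu\tilde u)\,\partial_\nu\xi\;\nu'\,dS=0.
\end{equation}
In the first case this is the difference of the two identities~\eqref{poh}. In the second it is Green's formula for $\xi$ and $\nabla_xu$.

We have $-\Delta\xi=V\xi$, where $V$ is bounded and converges to $pU_0^{p-1}$. By Lemma~\ref{loc}, $V\leq1/2$ for $|x|\geq C$. Therefore~\eqref{bar} and~\eqref{grad} give $|\xi|+|\nabla\xi|\leq Ce^{-|x|/2}$. A subsequence converges to a nonzero element of the kernel at $U_0$. By Proposition~\ref{prop}, the limit is $b\cdot\nabla_xU_0$ with $b\neq0$. Dividing~\eqref{poh2} by $\e^2$ and passing to the limit as before, we obtain
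\[
0=\int_{\R^m}(b\cdot\nabla\Phi)\,Bx\,dx=-Bb\int_{\R^m}\Phi\,dx,
\]
which is a contradiction.

Hence for small $\e$ there is at most one solution, and it is nondegenerate. A solution exists, namely a multiple of a positive minimizer of $\|\nabla u\|_2/\|u\|_{p+1}$, and such a solution has Morse index one. \qed

\section{Proof of Theorem~\ref{th2}}\label{pf2}

Dilating a domain by a factor $s$ multiplies the energy of the solution by $s^{n-2-4/(p-1)}$. Dilations of $\Om$ do not change $\nabla h_+(\bar y)$ or $\ell\,\Delta H(\bar y)$. We may therefore keep the normalization of Section~\ref{pf1}, and expand the energy $E(\e)$ of the solution $u$ in $D_\e$.

The convergence to $U_0$ and the uniform decay give $E(\e)\to E_0$. By nondegeneracy and the implicit function theorem, $E$ is of class $C^1$ for small $\e>0$. Hadamard's formula reads
\[
E'(\e)=-\frac12\int_{\partial D_\e}(\partial_\nu u)^2\,\mathcal V\,dS,
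\]
where $\mathcal V$ is the normal velocity of $\partial D_\e$. This velocity is $O(\e^{-2})$ everywhere, so the region $\e|x|\geq\delta$ is again negligible. On the faces, $\mathcal V\,dS=\partial_\e g_\pm\,dx$. By~\eqref{G}, the derivative of $G_\pm$ in its second argument at $(0,0)$ equals $-|\tau|^2/2$. Hence
\[
\e^{-1}\partial_\e g_\pm(x)\to-B_\pm x\cdot x-|\tau|^2,
\]
and the left-hand side is bounded in modulus by $C(1+|x|^2)$ for $\e|x|\leq\delta$. By dominated convergence, and since $\Phi$ is radial,
\[
\frac{E'(\e)}\e\to\frac12\int_{\R^m}\Phi(x)\big(Bx\cdot x+2|\tau|^2\big)\,dx=2c_1\operatorname{tr}B+2c_0|\tau|^2.
\]
We integrate in $\e$ and recall that $\operatorname{tr}B=-\Delta H(0)$ and $\tau=\nabla h_+(0)$. \qed

\section{The $n$-dimensional ellipsoid}

Let $\Om$ be the ellipsoid with semiaxes $a_1,\dots,a_{n-1},1$. Then
\[
h_\pm(y)=\Big(1-\sum_{i=1}^{n-1}\frac{y_i^2}{a_i^2}\Big)^{1/2},
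\]
so that
\[
\bar y=0,\qquad\ell=1,\qquad\nabla h_+(0)=0,\qquad-\Delta H(0)=2\sum_{i=1}^{n-1}\frac1{a_i^2}.
\]
By Theorem~\ref{th1}, problem~\eqref{LE} has exactly one solution in $\Om_\e$ for small $\e$. Theorem~\ref{th2} gives the expansion~\eqref{ell} for its energy.

\end{document}
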